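\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cla}{\stackrel{\mathcal D}{\longrightarrow}}

\begin{document}

\title{\sc A Short Proof of the Empirical Process Central Limit Theorem under Multiple Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dehling and Durieu on the empirical process of an $\R^d$-valued multiple mixing sequence. We smooth the empirical process at one scale, determined by the sample size, and apply Kolmogorov's tightness criterion. The moment bound that makes this possible comes from splitting a sum into odd and even blocks. The argument also weakens the hypotheses: any logarithmic modulus of continuity with exponent $\gamma>1$ is sufficient, and the central limit theorem for H\"older observables need not be assumed. We include a direct proof of the application to ergodic torus automorphisms.
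\end{abstract}

\section{Introduction and Main Results}

Consider a stationary sequence $(X_i)_{i\ge0}$ of random vectors in $\R^d$, with marginal law $\mu$ and distribution function $F$. For a bounded measurable function $g$ put $\mu g=\int g\,d\mu$ and
\[
 G_ng=\frac1{\sqrt n}\sum_{i=1}^n\bigl(g(X_i)-\mu g\bigr).
\]
The empirical process is $U_n(t)=G_n1_{(-\infty,t]}$, $t\in[-\infty,\infty]^d$. We are interested in its convergence in the Skorohod space $D([-\infty,\infty]^d)$, see Neuhaus (1971), when decay of correlations is known only for H\"older functions. Inequalities between vectors, and the addition of a number to a vector, are meant coordinatewise, and $|\cdot|$ is the maximum norm.

The limit theorem for independent real observations is due to Donsker (1952), and Billingsley (1968) extended it to functionals of mixing sequences. For dynamical systems, the available estimates often do not cover indicator functions. Dehling, Durieu and Voln\'y (2009) overcame this in dimension one by chaining with Lipschitz approximations of indicators. Dehling and Durieu (2011) treated multiple mixing sequences in any dimension. They combined such a chaining with a $2p$-th moment inequality, which they proved by induction on sums of multiple correlations. The same method underlies the extensions to polynomial mixing rates by Durieu and Tusche (2014), and to classes of functions and sequential processes by Dehling, Durieu and Tusche (2014a,b). For torus automorphisms, Dedecker, Merlev\`ede and P\`ene (2013) gave another approach, based on estimates of conditional expectations.

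The purpose of this paper is to give a simpler proof of the theorem of Dehling and Durieu. Fix $0<\alpha\le1$, and let $\Hol^\alpha$ be the space of functions $g:\R^d\to\R$ with
\[
 \|g\|=\|g\|_\infty+\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\alpha}<\infty .
\]
We write $\|Z\|_p$ for the $L^p$-norm of a random variable $Z$.

\begin{defi}
The sequence $(X_i)_{i\ge0}$ is multiple mixing if there is $\theta\in(0,1)$ such that, for each $p\ge2$, one can find constants $C$ and $\ell$ with
\begin{equation}\label{mm}
 \Bigl|\Cov\Bigl(\prod_{i=1}^q g(X_{j_i}),\prod_{i=q+1}^p g(X_{j_i})\Bigr)\Bigr|
 \le C\,(n+\|g\|)^\ell\,\theta^{\,j_{q+1}-j_q}
\end{equation}
whenever $n\ge1$, $0\le j_1\le\dots\le j_p\le n$, $1\le q<p$, and $g\in\Hol^\alpha$ satisfies $\mu g=0$ and $\|g\|_\infty\le1$.
\end{defi}

Dehling and Durieu ask for the bound $C\|g(X_0)\|_r\|g\|^\ell P\,\theta^{j_{q+1}-j_q}$, where $r\ge1$ is fixed and $P$ is a polynomial in the gaps $j_{i+1}-j_i$. Their condition implies (\ref{mm}), since $\|g(X_0)\|_r\le1$ and the gaps are at most $n$. When the series converge, we set
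\[
 \Gamma(f,h)=\Cov(f(X_0),h(X_0))+\sum_{k\ge1}\Cov(f(X_0),h(X_k))+\sum_{k\ge1}\Cov(f(X_k),h(X_0)).
\]

\begin{thm}\label{main}
Let $(X_i)_{i\ge0}$ be stationary and multiple mixing. Suppose that
\begin{equation}\label{clt}
 G_ng\cla N(0,\Gamma(g,g))\qquad\text{for every }g\in\Hol^\alpha,
\end{equation}
and that the modulus of continuity $\omega$ of $F$ satisfies, as $\delta\to0$,
\begin{equation}\label{modulus}
 \omega(\delta)=O(|\log\delta|^{-\gamma})\qquad\text{for some }\gamma>1 .
\end{equation}
Then $U_n\cla W$ in $D([-\infty,\infty]^d)$, where $W$ is a centered Gaussian process with continuous paths and
\[
 \E\,W(s)W(t)=\Gamma\bigl(1_{(-\infty,s]},1_{(-\infty,t]}\bigr).
\]
Both series in this covariance converge absolutely.
\end{thm}

This contains Theorem 1 of Dehling and Durieu (2011), which requires $\gamma>r$. We keep their hypothesis (\ref{clt}) in the statement, but Proposition \ref{auto} below shows that it can be deleted.

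The simplification comes from the form of the moment bound. The inequality of Dehling and Durieu has a factor of order $\log\|g\|$ in its leading term. If $g$ is within $o(n^{-1/2})$ of an indicator in $L^1(\mu)$, this factor in general diverges with $n$. Each link of their chain must therefore be smoothed at its own scale, and the resulting norms must be balanced against the number of links. In the bound (\ref{moment}) below, the leading term is a standard deviation, and $\|g\|$ occurs only in an exponentially small error. We can then smooth $U_n$ just once, and the smoothed process satisfies Kolmogorov's criterion. No partitions or quantile functions are needed, and no chaining beyond what is in that textbook criterion. Continuity of the limit comes with it.

The individual tools are classical. H\"older approximations with a controlled logarithm of the norm are taken from the papers cited above. Covariances of indicators were bounded by a lag-dependent smoothing in, for example, Doukhan and Louhichi (1999). Blocking goes back to Bernstein (1927). The use of monotonicity below a scale depending on $n$ appears in Billingsley (1968, Section 22), Shao and Yu (1996) and Davydov and Zitikis (2008); see also Andrews and Pollard (1994). Moment bounds with a variance as leading term are applied to empirical processes, under other dependence conditions, by Dedecker, Merlev\`ede and P\`ene (2013) and by Dedecker, Kroll, Merlev\`ede and Wendler (2026).

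Section \ref{sec:ip} derives Theorem \ref{main} from the moment bound, which is proved in Section \ref{sec:mb}. In Section \ref{sec:torus} we check (\ref{mm}) for torus automorphisms by Fourier series, and so recover the second theorem of Dehling and Durieu (2011).

\begin{thm}\label{torus}
Let $M$ be a $d\times d$ integer matrix with $|\det M|=1$, none of whose eigenvalues is a root of unity. Let $X_0$ be uniform on $[0,1)^d$ and $X_i=M^iX_0 \bmod 1$. Then $(U_n(t))_{t\in[0,1]^d}$ converges in distribution to a centered Gaussian process with continuous paths.
\end{thm}

\section{The invariance principle by a single smoothing}\label{sec:ip}

From now on, $C$ and $\ell$ denote constants that may change from line to line. They may depend on the law of the sequence and on fixed exponents, but not on $n,m,k,u,v$ or $g$.

We use two facts. The first is proved in Section \ref{sec:mb}: for even $p\ge2$, for $1\le m\le n$, and for $g\in\Hol^\alpha$ with $\mu g=0$ and $\|g\|_\infty\le1$,
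\begin{equation}\label{moment}
 \|G_ng\|_p\le C\Bigl(\|G_mg\|_2+\frac m{\sqrt n}+(n+\|g\|)^\ell\theta^{m/p}\Bigr).
\end{equation}
The second is Kolmogorov's criterion; see Kallenberg (2002, Corollary 16.9).

\begin{thm*}
Let $V_n$ be continuous real processes on $[-1,1]^d$ such that $(V_n(0))_{n\ge1}$ is tight. If $\|V_n(u)-V_n(v)\|_p\le C|u-v|^\kappa$ for all $n,u,v$, where $p\kappa>d$, then $(V_n)_{n\ge1}$ is tight in $C([-1,1]^d)$.
\end{thm*}

\paragraph{The smoothed process.}
The marginal distribution functions $F_1,\dots,F_d$ of $X_0$ inherit (\ref{modulus}). Hence
\[
 H(x)=(F_1(x_1),\dots,F_d(x_d))
\]
is a continuous map from $[-\infty,\infty]^d$ to $[0,1]^d$, and each coordinate of $H(X_0)$ is uniformly distributed. Fix $\beta\in(1,\gamma)$. For $k\ge1$ put
\[
 \varepsilon_k=\exp(-k^{\beta/\gamma}),\qquad F_{j,k}(y)=\frac1{\varepsilon_k}\int_{y-\varepsilon_k}^yF_j(z)\,dz .
\]
The function $F_{j,k}$ is $\varepsilon_k^{-1}$-Lipschitz, and $0\le F_j-F_{j,k}\le Ck^{-\beta}$ by (\ref{modulus}). Let $\chi$ be equal to $1$ on $(-\infty,0]$, equal to $0$ on $[1,\infty)$, and affine on $[0,1]$. For $u\in\R^d$ define
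\[
 f_{u,k}(x)=\chi\Bigl(k^\beta\max_{1\le j\le d}\bigl(F_{j,k}(x_j)-u_j\bigr)\Bigr),
 \qquad f_{u,\infty}=1_{\{H\le u\}} .
\]
Thus $f_{u,k}(x)$ is $k^\beta$-Lipschitz in $u$ and $k^\beta\varepsilon_k^{-1}$-Lipschitz in $x$, and there is a constant $c$ with
\begin{equation}\label{bracket}
 1_{\{H\le u\}}\le f_{u,k}\le1_{\{H<u+ck^{-\beta}\}} .
\end{equation}
As $H(X_0)$ has uniform coordinates, it follows that
\begin{equation}\label{L1}
 \mu|f_{u,k}-f_{v,l}|\le C\bigl(|u-v|+k^{-\beta}+l^{-\beta}\bigr),\qquad 1\le k,l\le\infty .
\end{equation}
We shall approximate $U_n$ by $V_n\circ H$, where $V_n$ is the continuous process
\[
 V_n(u)=G_nf_{u,m},\quad u\in[-1,1]^d,\qquad m=m(n)=\bigl\lceil n^{1/(1+\beta)}\bigr\rceil .
\]
With $\lambda=\frac{\beta-1}{2\beta}$ and $\eta=\frac{\beta-1}{2(\beta+1)}$ we have $0<\eta<\lambda<\frac12$, and this choice of $m$ gives
\begin{equation}\label{rates}
 \frac m{\sqrt n}+\sqrt n\,m^{-\beta}+m^{-\beta\lambda}\le Cn^{-\eta}.
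\end{equation}

\paragraph{Second moments.}
Let $\G$ be the set of finite sums
\begin{equation}\label{class}
 g=\sum_i a_i\,(f_{u^i,k_i}-\mu f_{u^i,k_i}),\qquad u^i\in\R^d,\quad 1\le k_i\le\infty,\quad\sum_i|a_i|\le1 .
\end{equation}
These functions are centered and bounded by $1$. Given such a sum, let $g_k$ be obtained by replacing each $k_i$ by $\min(k_i,k)$. By (\ref{L1}) and because $\beta<\gamma$,
\begin{equation}\label{approx}
 \mu|g-g_k|\le Ck^{-\beta},\qquad \|g_k\|\le1+k^\beta\varepsilon_k^{-1}=e^{o(k)} .
\end{equation}

\begin{lem}\label{var}
Fix integers $a,b\ge1$. For all $g\in\G$ and $k,n\ge1$,
\begin{align}
 |\Cov(g(X_0)^a,g(X_k)^b)|&\le Ck^{-\beta},\label{cov}\\
 \|G_ng\|_2&\le C(\mu|g|)^\lambda.\label{L2}
\end{align}
\end{lem}

\begin{proof}
Replacing $g$ by $g_k$ changes the covariance by at most $2(a+b)\mu|g-g_k|\le Ck^{-\beta}$. By (\ref{mm}) and (\ref{approx}), the covariance for $g_k$ is at most $Ce^{o(k)}\theta^k$ in absolute value. This proves (\ref{cov}). Next, let $\delta=\mu|g|$, which we may assume to be positive. Since $|\E\,g(X_0)g(X_k)|\le\delta\le1$, splitting the sum at $k=\delta^{-1/\beta}$ gives
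\[
 \|G_ng\|_2^2\le\delta+2\sum_{k\ge1}\min(\delta,Ck^{-\beta})\le C\delta^{1-1/\beta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{fidi}
Both series in $\Gamma(f_{u,\infty},f_{v,\infty})$ converge absolutely. The finite-dimensional distributions of $V_n$ converge to those of a centered Gaussian process with this covariance.
\end{proposition}

\begin{proof}
Let $h\in\G$ be the centered version of $\frac13f_{u,\infty}+\frac23f_{v,\infty}$. It takes at most four values, and its value determines both indicators. So both are polynomials in $h$, and (\ref{cov}) gives the first assertion.

Now take $g$ as in (\ref{class}), with $u^i\in[-1,1]^d$ and all $k_i=\infty$. Then $\sum_ia_iV_n(u^i)=G_ng_m$, and by the Cram\'er--Wold device it suffices to show that $G_ng_m\cla N(0,\Gamma(g,g))$. Applying (\ref{L2}) to $(g-g_k)/2\in\G$, we get
\begin{equation}\label{close}
 \sup_n\|G_ng-G_ng_k\|_2\le Ck^{-\beta\lambda}.
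\end{equation}
By (\ref{cov}), $\|G_nh\|_2^2\to\Gamma(h,h)$ for every $h\in\G$. Hence (\ref{close}) implies $\Gamma(g_k,g_k)\to\Gamma(g,g)$. For fixed $k$ and $y\in\R$, (\ref{clt}) and (\ref{close}) yield
\[
 \limsup_{n\to\infty}\bigl|\E\,e^{\mathrm iyG_ng_m}-e^{-y^2\Gamma(g_k,g_k)/2}\bigr|\le C|y|k^{-\beta\lambda},
\]
and we let $k\to\infty$.
\end{proof}

\begin{proposition}\label{tight}
The sequence $(V_n)_{n\ge1}$ is tight in $C([-1,1]^d)$.
\end{proposition}

\begin{proof}
Fix an even integer $p>3d/\eta$. We apply (\ref{moment}) to the centered version $g\in\G$ of $(f_{u,m}-f_{v,m})/2$. By (\ref{L1}) and (\ref{L2}), $\|G_mg\|_2\le C(|u-v|+m^{-\beta})^\lambda$. Since $n+\|g\|\le e^{o(m)}$, the last term of (\ref{moment}) decays faster than any power of $n$. In view of (\ref{rates}),
\[
 \|V_n(u)-V_n(v)\|_p\le C\bigl(|u-v|^\lambda+n^{-\eta}\bigr).
\]
If $|u-v|\ge n^{-3}$, the right-hand side is at most $C|u-v|^{\eta/3}$. If $|u-v|<n^{-3}$, we use instead the Lipschitz dependence on $u$:
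\[
 |V_n(u)-V_n(v)|\le2\sqrt n\,m^\beta|u-v|\le Cn^{3/2}|u-v|\le C|u-v|^{1/2}.
\]
As $(V_n(0))$ is tight by Proposition \ref{fidi}, Kolmogorov's criterion applies with $\kappa=\eta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, $V_n$ converges in distribution in $C([-1,1]^d)$ to a centered Gaussian process $V$. Therefore $V_n\circ H\cla W:=V\circ H$ in $C([-\infty,\infty]^d)$.

Let $n$ be so large that $cm^{-\beta}\le1$. For $t\in[-\infty,\infty]^d$ put $u=H(t)$ and $u'=u-cm^{-\beta}$. By (\ref{bracket}) and the monotonicity of the $F_j$,
\[
 f_{u',m}\le1_{\{H<u\}}\le1_{(-\infty,t]}\le1_{\{H\le u\}}\le f_{u,m}.
\]
The three indicators agree $\mu$-almost everywhere, so $W$ has the stated covariance. By (\ref{L1}) and (\ref{rates}), $\sqrt n\,\mu(f_{u,m}-f_{u',m})\le Cn^{-\eta}$, and thus
\[
 V_n(u')-Cn^{-\eta}\le U_n(t)\le V_n(u)+Cn^{-\eta}.
\]
It follows that
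\[
 \sup_t|U_n(t)-V_n(H(t))|\le\sup_{|u-v|\le cm^{-\beta}}|V_n(u)-V_n(v)|+Cn^{-\eta},
\]
which tends to $0$ in probability by Proposition \ref{tight}. The Skorohod distance is dominated by the uniform distance, so $U_n\cla W$.
\end{proof}

\section{Moment bounds by blocking}\label{sec:mb}

In this section we assume only stationarity and (\ref{mm}), and $m$ is again a free parameter. Throughout, $g\in\Hol^\alpha$ satisfies $\mu g=0$ and $\|g\|_\infty\le1$.

\begin{thm}\label{mb}
Inequality (\ref{moment}) holds for every even $p\ge2$ and all $1\le m\le n$.
\end{thm}

We compare separated blocks with independent ones. The second inequality in the next lemma is the elementary bounded case of the inequality of Rosenthal (1970).

\begin{lem}\label{blocks}
Let $I_1,\dots,I_N\subset\{1,\dots,n\}$ be intervals of length at most $b$, at mutual distance at least $m\ge1$. Put $\xi_j=\sum_{i\in I_j}g(X_i)$ and $S=\sum_j\xi_j$. Let $S^*=\sum_j\xi_j^*$, where the $\xi_j^*$ are independent and $\xi_j^*$ has the law of $\xi_j$. Then
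\begin{align}
 |\E S^p-\E(S^*)^p|&\le C(n+\|g\|)^\ell\theta^m&&\text{for every integer }p\ge1,\label{dec}\\
 \|S^*\|_p&\le C(\|S^*\|_2+b)&&\text{for every even }p\ge2.\label{ros}
\end{align}
\end{lem}

\begin{proof}
Expand $\E S^p$ into at most $n^p$ terms $\E\,g(X_{i_1})\cdots g(X_{i_p})$. Grouping the factors by interval, from left to right, write such a term as $\E\,Z_1\cdots Z_s$, where $s\le p$ and $|Z_j|\le1$. The corresponding term of $\E(S^*)^p$ is $\E Z_1\cdots\E Z_s$. The two differ by at most
\[
 \sum_{j<s}|\Cov(Z_j,Z_{j+1}\cdots Z_s)|\le C(n+\|g\|)^\ell\theta^m,
\]
by (\ref{mm}). Summing, and increasing $\ell$ by $p$, we obtain (\ref{dec}).

Now expand $\E(S^*)^p$ into terms $\E\,\xi^*_{j_1}\cdots\xi^*_{j_p}$. A term vanishes unless each of its indices is repeated. Moreover $\sum_j\E|\xi_j^*|^a\le b^{a-2}\|S^*\|_2^2$ for $a\ge2$. So the terms with exactly $q\le p/2$ distinct indices contribute at most $Cb^{p-2q}\|S^*\|_2^{2q}$, which gives (\ref{ros}).
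\end{proof}

\begin{proof}[Proof of Theorem \ref{mb}]
Cut $\{1,\dots,n\}$ into consecutive blocks of length $m$ and a shorter remainder. The remainder contributes at most $m$ to $|\sum_{i=1}^ng(X_i)|$. Apply Lemma \ref{blocks} once to the odd-numbered blocks and once to the even-numbered blocks. In both cases $\|S^*\|_2^2\le n\|G_mg\|_2^2$ by stationarity, so
\[
 \|S\|_p\le C\bigl(\sqrt n\,\|G_mg\|_2+m+(n+\|g\|)^\ell\theta^{m/p}\bigr).
\]
Add the three contributions and divide by $\sqrt n$.
\end{proof}

The proof of Theorem \ref{main} is now complete. The same lemma shows that hypothesis (\ref{clt}) is redundant. Central limit theorems of this kind are known under related conditions on multiple correlations; see Chernov and Markarian (2006, Chapter 7) and Bj\"orklund and Gorodnik (2020).

\begin{proposition}\label{auto}
Every stationary multiple mixing sequence satisfies (\ref{clt}).
\end{proposition}

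\begin{proof}
It is enough to treat a fixed $g$ normalized as above. Its covariances are summable by (\ref{mm}), so $\|G_kg\|_2^2\to\sigma^2:=\Gamma(g,g)$. Let $b=\lfloor n^{1/3}\rfloor$, $m=\lfloor n^{1/6}\rfloor$ and $N=\lfloor n/(b+m)\rfloor$. Cut $\{1,\dots,n\}$ into $N$ long blocks of length $b$, alternating with $N$ short blocks of length $m$, and a remainder of length $o(\sqrt n)$. For each $p$, the right-hand side of (\ref{dec}) tends to $0$. In particular, the sum over the short blocks has second moment $Nm\|G_mg\|_2^2+o(1)=o(n)$, and is negligible.

For the long blocks, $|\xi_j^*|\le b=o(\sqrt n)$ and $\E(S^*)^2/n\to\sigma^2$. Thus $S^*/\sqrt n\cla N(0,\sigma^2)$ by Lindeberg's theorem. All moments of $S^*/\sqrt n$ are bounded by (\ref{ros}), so they converge to those of $N(0,\sigma^2)$. By (\ref{dec}) the same is true of $S/\sqrt n$, and the method of moments concludes the proof.
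\end{proof}

\section{Application to automorphisms of the torus}\label{sec:torus}

Multiple decorrelation for ergodic torus automorphisms is known; see P\`ene (2002) and Le Borgne and P\`ene (2005). As (\ref{mm}) contains no factor $\|g(X_0)\|_r$, it can be checked by the Fourier method that Lind (1982) used for pair correlations. Only approximation in $L^1$ is needed, so the jumps of $g$ between opposite faces of the cube do no harm.

Let $M$ be as in Theorem \ref{torus} and let $A$ be its transpose. Write $\R^d=E'\oplus E''$, where $E'$ and $E''$ are the $A$-invariant subspaces belonging to the eigenvalues of modulus $<1$ and $\ge1$ respectively. Decompose vectors accordingly as $z=z'+z''$. There is $\rho\in(0,1)$ such that
\begin{equation}\label{jordan}
 |A^iz'|\le C\rho^i|z|,\qquad|A^{-i}z''|\le C(1+i)^d|z|,\qquad i\ge0 .
\end{equation}
We need the following form of a lemma of Katznelson (1971), and include its proof.

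\begin{lem}\label{katz}
For every $z\in\Z^d\setminus\{0\}$ we have $1\le C|z'|\,|z|^{d-1}$.
\end{lem}

\begin{proof}
Let $z,Az,\dots,A^{s-1}z$ be a basis of the smallest $A$-invariant subspace $L$ containing $z$. The characteristic polynomial of $A|_L$ is a monic rational factor of that of $A$. So it has integer coefficients and constant term $\pm1$. If it had no root of modulus $<1$, all its roots would have modulus $1$, and by Kronecker's theorem they would be roots of unity. Hence $L\cap E'\ne\{0\}$, and the projections $z'',Az'',\dots,A^{s-1}z''$ are linearly dependent. Substitute $z=z'+z''$ in the nonzero integer vector $z\wedge Az\wedge\dots\wedge A^{s-1}z$ and expand. The term involving only $z''$ vanishes, and each other term has norm at most $C|z'||z|^{s-1}\le C|z'||z|^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Here $F$ is Lipschitz. By Theorem \ref{main} and Proposition \ref{auto}, it suffices to prove (\ref{mm}) with $\alpha=1$. In the notation of (\ref{mm}), let $k=j_{q+1}-j_q$, and let $\psi$ be the periodic extension of $g|_{[0,1)^d}$. Translating $\psi$ by $y$ changes it by at most $C\|g\||y|$ in $L^1(\mu)$. Therefore its Fej\'er mean $\psi_R$, of degree $R\ge0$ in each variable, satisfies
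\[
 \|\psi_R\|_\infty\le1,\qquad\mu|\psi-\psi_R|\le C\|g\|(R+1)^{-1/2}.
\]
So replacing $g$ by $\psi_R$ changes the covariance in (\ref{mm}) by at most $C\|g\|(R+1)^{-1/2}$.

Expand the two products for $\psi_R$ in characters of the uniform variable $X_{j_q}$. Their covariance is zero unless there are $w_1,\dots,w_p\in\Z^d$ with $|w_i|\le R$ and
\[
 z:=\sum_{i\le q}A^{j_i-j_q}w_i=-\sum_{i>q}A^{j_i-j_q}w_i\ne0 .
\]
By (\ref{jordan}), the first sum gives $|z''|\le CRn^d$ and the second gives $|z'|\le CR\rho^k$. Lemma \ref{katz} then forces $1\le C_1(Rn^d)^d\rho^k$, with $C_1$ depending only on $M$ and $p$. Take for $R$ the largest integer $R\ge0$ for which this inequality fails. Then the covariance for $\psi_R$ vanishes, while $R+1\ge C_1^{-1/d}n^{-d}\rho^{-k/d}$. The covariance for $g$ is thus at most $C\|g\|n^{d/2}\rho^{k/(2d)}$ in absolute value. This gives (\ref{mm}) with $\theta=\rho^{1/(2d)}$.
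\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt \parsep=1pt}
\item Andrews, D. W. K. and Pollard, D. (1994). An introduction to functional central limit theorems for dependent stochastic processes. \emph{Internat. Statist. Rev.} 62, 119--132.
\item Bernstein, S. (1927). Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes. \emph{Math. Ann.} 97, 1--59.
\item Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.
\item Bj\"orklund, M. and Gorodnik, A. (2020). Central limit theorems for group actions which are exponentially mixing of all orders. \emph{J. Anal. Math.} 141. arXiv:1706.09167.
\item Chernov, N. and Markarian, R. (2006). \emph{Chaotic Billiards}. American Mathematical Society.
\item Davydov, Y. and Zitikis, R. (2008). On weak convergence of random fields. \emph{Ann. Inst. Statist. Math.} 60, 345--365.
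\item Dedecker, J., Kroll, M., Merlev\`ede, F. and Wendler, M. (2026). The empirical process of strongly mixing data. arXiv:2612.26461.
\item Dedecker, J., Merlev\`ede, F. and P\`ene, F. (2013). Empirical central limit theorems for ergodic automorphisms of the torus. \emph{ALEA} 10. arXiv:1210.3546.
\item Dehling, H. and Durieu, O. (2011). Empirical processes of multidimensional systems with multiple mixing properties. \emph{Stochastic Process. Appl.} 121, 1076--1096. arXiv:1004.1088.
\item Dehling, H., Durieu, O. and Tusche, M. (2014a). Approximating class approach for empirical processes of dependent sequences indexed by functions. \emph{Bernoulli} 20, 1372--1403.
\item Dehling, H., Durieu, O. and Tusche, M. (2014b). A sequential empirical CLT for multiple mixing processes with application to $\mathcal B$-geometrically ergodic Markov chains. \emph{Electron. J. Probab.} 19. arXiv:1303.4537.
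\item Dehling, H., Durieu, O. and Voln\'y, D. (2009). New techniques for empirical processes of dependent data. \emph{Stochastic Process. Appl.} 119, 3699--3718.
\item Donsker, M. D. (1952). Justification and extension of Doob's heuristic approach to the Kolmogorov--Smirnov theorems. \emph{Ann. Math. Statist.} 23, 277--281.
\item Doukhan, P. and Louhichi, S. (1999). A new weak dependence condition and applications to moment inequalities. \emph{Stochastic Process. Appl.} 84, 313--342.
\item Durieu, O. and Tusche, M. (2014). An empirical process central limit theorem for multidimensional dependent data. \emph{J. Theoret. Probab.} 27. arXiv:1110.0963.
\item Kallenberg, O. (2002). \emph{Foundations of Modern Probability}, 2nd edition. Springer.
\item Katznelson, Y. (1971). Ergodic automorphisms of $\mathbb T^n$ are Bernoulli shifts. \emph{Israel J. Math.} 10, 186--195.
\item Le Borgne, S. and P\`ene, F. (2005). Vitesse dans le th\'eor\`eme limite central pour certains syst\`emes dynamiques quasi-hyperboliques. \emph{Bull. Soc. Math. France} 133, 395--417.
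\item Lind, D. A. (1982). Dynamical properties of quasihyperbolic toral automorphisms. \emph{Ergodic Theory Dynam. Systems} 2, 49--68.
\item Neuhaus, G. (1971). On weak convergence of stochastic processes with multidimensional time parameter. \emph{Ann. Math. Statist.} 42, 1285--1295.
\item P\`ene, F. (2002). Averaging method for differential equations perturbed by dynamical systems. \emph{ESAIM Probab. Stat.} 6, 33--88.
\item Rosenthal, H. P. (1970). On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. \emph{Israel J. Math.} 8, 273--303.
\item Shao, Q.-M. and Yu, H. (1996). Weak convergence for weighted empirical processes of dependent sequences. \emph{Ann. Probab.} 24, 2098--2127.
\end{list}

\end{document}
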